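\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\ls}{\lesssim}
\begin{document}
\title{Nonlinear Impurity in a Lattice:\\ Selftrapping at Vanishing Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
\noindent
We determine the long-time fate of an excitation launched on a weak cubic impurity of strength
$\gamma$, in a chain whose second- and first-neighbor hoppings have a ratio $\delta$ close to $1/4$.
At $\delta=1/4$ we prove that selftrapping occurs for every sufficiently small $\gamma>0$: after a
time of order $\gamma^{-4}$, the probability at the impurity stays between two constant multiples of
$\gamma^2$ forever. On both sides of this point the dynamical threshold is of order
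$|1-4\delta|^{1/2}$, while stationary bound states require only a nonlinearity of order $|1-4\delta|$.
The ratio of the two thresholds therefore diverges at $\delta=1/4$.

\vspace{0.5cm}
\noindent PACS number(s): 71.55.-i
\newpage

An electron coupled to a fast local vibration moves in a potential well whose depth is set by its own
intensity. So does light in a linear waveguide array that contains one Kerr guide. Two questions arise:
whether a localized stationary state exists, and whether an excitation launched at the impurity stays
there. With hopping to first and second neighbors, and in units of the first hopping, the second
question concerns
\be
i\dot C_n=C_{n+1}+C_{n-1}+\delta\,(C_{n+2}+C_{n-2})-\gamma|C_0|^2C_0\,\delta_{n,0},
\qquad C_n(0)=\delta_{n,0}. \label{dnls}
\ee
Selftrapping means that the long-time average $P_0$ of $|C_0(t)|^2$ is positive.

For $\delta=0$ a bound state requires $\gamma>2$ \cite{mt}, and simulations place the onset of
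selftrapping near $\gamma=3.2$ \cite{num}. Molina \cite{molina} computed the bound-state phase diagram
for $\delta\neq0$ and found that its critical curve touches $\gamma=0$ at $\delta=1/4$. The simulations
in that work showed a reduced dynamical threshold, with a minimum near $\delta=0.3$.

Rigorous results on the dynamics are scarcer. Yue, Molina, Kevrekidis and Karachalios \cite{yue} used
the integral equation for $C_0(t)$ to treat decay at weak nonlinearity in three dimensions, and gave
necessary conditions for stationary states. Thresholds for a fully nonlinear lattice with a linear
defect are studied in \cite{hennig}. The standard sufficient condition for trapping is that the
conserved energy lie below the band, as in \cite{barrier}. For (\ref{dnls}) at $\delta=1/4$ this requires
$\gamma>3$. We know of no earlier proof of selftrapping for (\ref{dnls}) at weak nonlinearity.

In this work we show that the dynamical threshold vanishes at $\delta=1/4$, and we find the exponent with
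which it does so. The main step is an exact identity for the dynamics near the band edge. It extends the
pseudoconformal law of the nonlinear Schr\"odinger equation \cite{gv}, and shows that the part of the wave
left near the impurity acquires negative energy. We also use the Volterra formulation of point
nonlinearities \cite{point}, a splitting into bound and dispersive parts in the spirit of \cite{kk}, and a
Morawetz-type estimate \cite{mor} at the upper band edge.

\section{One-dimensional lattice with a flat band edge}

Put $\sigma=1-4\delta$ and assume that $|\sigma|$ is small. Let $H$ be the hopping operator, shifted so
that its spectrum is $[0,W]$. The shift only changes the phase of $C_0$. With $y=1-\cos q$, where $q$ is
the wave number measured from $\pi$, the dispersion relation is
\be
E=2\sigma y+(1-\sigma)y^2+E_0,\qquad W=4+E_0. \label{disp}
\ee
Here $E_0=0$ for $\sigma\ge0$ and $E_0=\sigma^2/(1-\sigma)$ for $\sigma<0$. At $\sigma=0$ the lower edge is
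quartic, $E\simeq q^4/4$.

Let $d\mu=m(E)\,dE$ be the local density of states, and define
\[
G(z)=\int\frac{d\mu}{E-z},\qquad g(t)=\int e^{-iEt}d\mu .
\]
We represent states generated from the impurity site by functions $v(E)\in L^2(\mu)$. The site itself is
the function $1$, and the amplitude on it is $v_0=\int v\,d\mu$. The impurity amplitude $a(t)$, with
$|a|=|C_0|$, then obeys
\be
a(t)=g(t)+i\int_0^t g(t-s)f(s)\,ds,\qquad f=\gamma|a|^2a. \label{volt}
\ee
The properties (A1)--(A5) of $m$, $G$ and $g$ used below are derived in the {\em Appendix}. We write
$A\ls B$ for $A\le KB$ with $K$ independent of $\gamma$ and $\sigma$. A quantity is $O(\gamma^\infty)$ if it
is smaller than every power of $\gamma$.

\subsection{Bound States}

A normalized stationary state of energy $-\lambda<0$ exists when
$\gamma=G'(-\lambda)/G(-\lambda)^3$ \cite{molina}. The right side is continuous and diverges as
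$\lambda\to\infty$. By (\ref{green}), its limit as $\lambda\to0$ is
\be
\gamma_b=2(1-4\delta)\quad(\delta\le1/4),\qquad
\gamma_b=\frac{16\delta^2-1}{8\delta}\quad(\delta\ge1/4).
\ee
Bound states therefore exist for all $\gamma>\gamma_b$, and $\gamma_b\le2|\sigma|$.

\subsection{Dynamic Selftrapping}

{\bf Theorem.} {\em There are constants $c,K>0$ such that the solution of (\ref{dnls}) has the following
properties for $|\sigma|\le c$.

(a) If $0<\gamma\le c$ and $|\sigma|\le c\gamma^2$, then
\be
c\,\gamma\le|C_0(t)|\le K\gamma\qquad\mbox{for all }t\ge K\gamma^{-4}.
\ee

(b) If $\sigma\ne0$ and $|\gamma|\le c|\sigma|^{1/2}$, then $|C_0(t)|\le K|\sigma t|^{-1/2}$ for all $t>0$.}

\medskip
In case (a) the upper and lower limits of the time average are both of order $\gamma^2$. In case (b),
$P_0=0$. Let $\gamma_d$ be the infimum of the $\gamma>0$ for which the time average does not tend to zero.
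For $|\sigma|\le c^3$ the theorem gives
\be
c\,|1-4\delta|^{1/2}\le\gamma_d\le c^{-1/2}\,|1-4\delta|^{1/2}. \label{law}
\ee

Part (b) is perturbative. By (A3), $|g|\ls\varphi(t)=\min(t^{-1/4},|\sigma t|^{-1/2})$. This function satisfies
\[
\int_0^\infty\varphi^3\ls|\sigma|^{-1/2},\qquad t\varphi(t)^3\le|\sigma|^{-1/2},\qquad
\int_0^t\varphi\ls t\varphi(t).
\]
Splitting the integral at $s=t/2$ gives
$\int_0^t\varphi(t-s)\varphi(s)^3ds\ls|\sigma|^{-1/2}\varphi(t)$. A continuity argument in (\ref{volt}) then
yields $|a|\ls\varphi$ when $|\gamma||\sigma|^{-1/2}$ is small. This proves (b).

\section{Selftrapping at weak nonlinearity}

For part (a) it suffices to consider an arbitrary sequence with $\gamma\to0$ and $\sigma/\gamma^2\to0$, and to
prove the bounds eventually along it, with constants independent of the sequence.

We first separate off the waves that have left the impurity. Fix a smooth even function $0\le\zeta\le1$,
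equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Let $\theta(t)$ be smooth, with $\theta=0$ near $t=0$ and
$\theta=1$ for $t\ge t_0$. Let $Z(E)$ be an energy cutoff, and define
\begin{align}
w(t,E)&=i\int_0^te^{-iE(t-s)}\theta f\,ds,&
F(E)&=1+i\int_0^{t_0}e^{iEs}(1-\theta)f\,ds,\nonumber\\
v(t,E)&=w+Ze^{-iEt}F,&
b(t)&=g_Z(t)+i\int_0^{t_0}g_Z(t-s)(1-\theta)f\,ds, \label{split}
\end{align}
where $g_Z(t)=g(t)-\int Ze^{-iEt}d\mu$. For $t\ge t_0$,
\be
i\dot v=Ev-f,\qquad f=\gamma|a|^2a,\qquad a=v_0+b. \label{veq}
\ee
Consequently
\be
\frac{d}{dt}\|v\|^2=2\im(\bar bf),\qquad
\frac{d}{dt}\Big[\langle v,Hv\rangle-\frac\gamma2|a|^4\Big]=-2\re(\bar f\,\dot b). \label{bal}
\ee

\subsection{The band-edge equation}

Measure time in units of $\gamma^{-4}$ and amplitude in units of $\gamma$. By (A5), the limit of (\ref{volt}) is the
same equation with unit nonlinearity and with
\be
d\mu={\rm const}\cdot E^{-3/4}dE\quad(E>0),\qquad g(t)=g_1t^{-1/4},\qquad g_1\ne0. \label{edge}
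\ee
Throughout this subsection $\mu$, $g$, $a$ and $f=|a|^2a$ refer to this limit, and $Z=\zeta(E/\Lambda)$.
Integration by parts gives $|g_Z^{(j)}(t)|\ls\Lambda^{j+1/4}(\Lambda t)^{-N}$ for all large $N$. Cutting $\int v\,d\mu$ at
$E=\langle v,Hv\rangle/\|v\|^2$ and using the Schwarz inequality gives
\be
|v_0|\ls\|v\|^{3/4}\langle v,Hv\rangle^{1/8}. \label{gn}
\ee
Fix a smooth nondecreasing $\vartheta$, with $\vartheta=0$ on $[0,\frac18]$, $\vartheta=1$ on $[\frac34,\infty)$, and
$\vartheta\vartheta'>0$ on $[\frac14,\frac12]$.

\medskip\noindent
{\bf Lemma 1.} {\em The band-edge equation has a global solution with $|a|\ls1+t^{-1/4}$. There are $c_1>0$ and
arbitrarily large $T$ such that, for $\theta(t)=\vartheta(t/T)$, $\Lambda=T^{-19/20}$ and some $t_*\in[T,2T]$,}
\be
\langle v(t_*),Hv(t_*)\rangle-\tfrac12|a(t_*)|^4\le-c_1/T. \label{neg}
\ee

\noindent{\em Proof.}
{\em Existence.} For small $t$ the equation is a contraction for $t^{1/4}a$, in the algebra of absolutely
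convergent power series in $t^{1/4}$. The solution continues as long as it is bounded. Convolution with
$t^{-1/4}$ improves H\"older regularity by $3/4$ \cite{skm}, so two iterations show that $a$ is $C^1$ for $t>0$.

The function $\theta f$ vanishes at $0$ and has a locally integrable derivative. Hence $w=O(1/E)$, and $w$ has
finite norm and energy. The relations
\[
\frac{d}{dt}\langle w,Hw\rangle=2\re(\theta\bar f\dot w_0),\qquad w_0=i\,g*(\theta f),
\]
and the laws (\ref{bal}) are justified by replacing $d\mu$ by $e^{-\epsilon E}d\mu$ and letting $\epsilon\to0$. The kernel
becomes $g(t-i\epsilon)$, which is dominated by $|g(t)|$. The statements about $w$ also hold for $\theta(t)=t$.

Choose $t_0$ with $2t_0$ inside the interval of existence, and take $\Lambda$ large. At $t=2t_0$ the squared norm and
the energy in (\ref{bal}) are bounded by constant multiples of $\Lambda^{1/4}$ and $\Lambda^{5/4}$. As long as twice these
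bounds hold, (\ref{gn}) gives $|a|\ls\Lambda^{1/4}$. The integral of $|b|+|\dot b|$ over $t\ge2t_0$ decays faster than any
power of $\Lambda$. By (\ref{bal}) the doubled bounds are never reached. Thus $a$ is global and is bounded for $t\ge 2t_0$.

{\em An identity.} Let $\Phi(t)=1+i\int_0^tf$. Abel's inversion of (\ref{volt}) gives
\be
\Phi(t)=\frac1{\pi\sqrt2\,g_1}\int_0^t(t-r)^{-3/4}a(r)\,dr. \label{abel}
\ee
Put $Q(t,s)=(\theta(t)-\theta(s))/(t-s)$. Since $a=g+g*\dot\Phi$ and $\theta(0)=0$, an integration by parts gives
\[
\theta a-w_0=g_1\int_0^t(t-s)^{-1/4}\big[\tfrac34Q-(t-s)\partial_sQ\big]\Phi(s)\,ds=\int_0^tk(t,r)a(r)\,dr,
\]
where, by (\ref{abel}),
\[
k(t,r)=\frac1{\pi\sqrt2}\int_0^1x^{-3/4}(1-x)^{-1/4}\big[\tfrac34Q-(t-s)\partial_sQ\big]_{s=r+x(t-r)}dx.
\]
This kernel is smooth, and $k(t,t)=\frac34\dot\theta(t)$. Therefore
\[
\dot w_0=\theta\dot a+\tfrac14\dot\theta a-Y,\qquad Y(t)=\int_0^t\partial_tk(t,r)\,a(r)\,dr.
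\]
Use $2\re(\bar f\dot a)=\frac12\frac{d}{dt}|a|^4$ and integrate the energy relation for $w$. The result is
\be
\langle w,Hw\rangle-\tfrac12\theta^2|a|^4
=-\tfrac12\int_0^t\theta\dot\theta\,|a|^4ds-2\re\int_0^t\theta\bar fY\,ds. \label{id}
\ee

{\em A lower bound.} Take $\theta=t$. Then $k=3/4$ and $Y=0$. Let $S(t)=\int_0^ts|a|^4ds$. Since $H\ge0$, (\ref{id}) gives
$t\dot S\ge S$. Hence
\be
S(t)/t\ \mbox{ is nondecreasing},\qquad S(t)\ge|g_1|^4\,t. \label{mono}
\ee
We also have $S(t)\ls1+t^2$, so there are arbitrarily large $T$ with $S(2T)\le17\,S(T/2)$. Take such a $T$, and put
$\Sigma=S(2T)/T^2$. By (\ref{mono}), $\Sigma\gtrsim1/T$.

{\em Negative energy.} Now take $\theta=\vartheta(t/T)$. By (\ref{mono}), $S(T/2)\ge2S(T/4)$, and so
\be
\int_0^T\theta\dot\theta|a|^4ds\gtrsim T^{-2}\,[S(T/2)-S(T/4)]\gtrsim\Sigma. \label{main}
\ee
The Schwarz inequality gives $\int_t^{2t}|a|^2\le S(2t)^{1/2}$. Sum this over dyadic $t\le T$ using (\ref{mono}), and apply
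Young's inequality to (\ref{abel}). In $L^2(0,2T)$ we obtain
\[
\|a\|\ls T^{1/2}\Sigma^{1/4},\qquad\|\Phi\|\ls T^{3/4}\Sigma^{1/4}.
\]
By averaging, there is a $t_*\in[T,2T]$ with $|a(t_*)|^4\ls\Sigma$ and $|\Phi(t_*)|\ls T^{1/4}\Sigma^{1/4}$.

For $r\le t\le2T$ we have $|\partial_t^jk|\ls T^{-1-j}$. Thus $|Y|\ls T^{-1}\Sigma^{1/4}$ and
$\|\frac{d}{dt}(\theta Y)\|\ls T^{-3/2}\Sigma^{1/4}$. Writing $f=-i\dot\Phi$ and integrating by parts,
\[
\Big|\int_0^{t_*}\theta\bar fY\,ds\Big|\ls T^{-3/4}\Sigma^{1/2}\ls T^{-1/4}\Sigma.
\]
For large $T$, (\ref{id}) and (\ref{main}) give, at time $t_*$,
\[
\tfrac12|a|^4-\langle w,Hw\rangle\gtrsim\Sigma,\qquad\langle w,Hw\rangle\ls\Sigma.
\]

It remains to add $Ze^{-iEt_*}F$ to $w$. We have $F=-\int\partial_s[(1-\theta)e^{iEs}]\,\Phi\,ds$, so
$|F|\ls\Lambda T^{5/4}\Sigma^{1/4}$ for $E\le2\Lambda$. Hence
\[
\int E\,|ZF|^2d\mu\ls(\Lambda T)^{13/4}T^{-3/4}\Sigma^{1/2}\ls T^{-7/80}\,\Sigma.
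\]
By the triangle inequality, $\langle v,Hv\rangle\le\langle w,Hw\rangle+o(\Sigma)$. This proves (\ref{neg}). $\Box$

\subsection{Persistence on the lattice}

We return to the lattice and to the original units. The negative energy just found is of order $\gamma^5$. The slow
waves near the {\em upper} band edge are still close to the impurity at time $\gamma^{-4}$, and they carry a much larger
energy, of order $\gamma^2$. We must show that they never hand it over. Define
\[
\rho(\omega)=\zeta\big(8(\omega-W)\big)\,\frac{2\omega-W}{W}\ge0,\qquad p(E)=E-W\rho(E).
\]
On the band, $p$ is comparable to $\min(E,W-E)$. Put
\[
{\cal N}=\langle v,\rho(H)v\rangle,\qquad R=\langle v,p(H)v\rangle,\qquad{\cal E}=R-\frac\gamma2|a|^4.
\]
The energy in (\ref{bal}) equals ${\cal E}+W{\cal N}$. The argument for (\ref{gn}), applied at each edge with (A1), gives
\be
|v_0|\ls\|v\|^{3/4}R^{1/8}+\|v\|^{1/2}R^{1/4},\qquad|(\rho(H)v)_0|\ls\|v\|^{1/2}R^{1/4}. \label{gn2}
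\ee

\noindent
{\bf Lemma 2.} {\em There is an absolute constant $c_0>0$ with the following property. Fix $M\ge1\ge\kappa>0$ and
constants $D_j,B_j$ $(j\ge0)$, with $B_0,B_1\le c_0\kappa M^{-9/4}$. Let $v$ solve (\ref{veq}) for $t\ge0$, and suppose that

(i) $\|v(0)\|^2\le M\gamma$ and ${\cal E}(0)\le-\kappa\gamma^5$;

(ii) $|\partial_E^jv(0,E)|\le D_j\gamma^{-4j}$ for $E\ge W-1$;

(iii) $b$ is smooth on $\mathbb R$, and $|b^{(j)}(t)|\le B_j\gamma^{1+4j}(1+\gamma^4|t|)^{-2}$.

\noindent
If $\gamma$ and $|\sigma|$ are small enough, then $\kappa^{1/4}\gamma\le|a(t)|\ls M^{3/4}\gamma$ for all $t\ge0$.}

\medskip\noindent{\em Proof.}
Suppose that $\|v\|^2\le2M\gamma$ and ${\cal E}\le-\kappa\gamma^5/2$ on $[0,t_1]$. Then $|a|^4\ge\kappa\gamma^4$ and $R\le\gamma|a|^4/2$. For
small $\gamma$, (\ref{gn2}) gives $|a|\ls M^{3/4}\gamma$ with an absolute constant. If $c_0$ is small, (\ref{bal}) and (iii) show that
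$\|v\|^2$ changes by less than $\kappa\gamma/4$, and ${\cal E}+W{\cal N}$ by less than $\kappa\gamma^5/4$. The lemma therefore follows by
continuity once we prove, uniformly in $t_1$,
\be
{\cal N}(t_1)-{\cal N}(0)\ge-O(\gamma^{11/2}L),\qquad L=\log(1/\gamma). \label{goal}
\ee
From here on, constants may depend on $M,\kappa,D_j,B_j$. On $[0,t_1]$ we have $R\ls\gamma^5$ and $|f|\ls\gamma^4$.

We use the transform $\hat f(\omega)=\int e^{i\omega t}f\,dt$ and the filters $P_\Lambda=\zeta(i\partial_t/\Lambda)$ and $P=\rho(i\partial_t)$.
We also use Bohr's inequality: a bounded function $u$ with no frequencies in $(-1,1)$ has a primitive bounded by
$K\|u\|_\infty$. Its integral over any interval, even with a monotone weight between $0$ and $1$, is thus $O(\|u\|_\infty)$.

\medskip
{\em Step 1: times $t_1\le T_1=\gamma^{-25}$.} Set $f=0$ outside $[0,t_1]$, continue $v$ freely to all times, and keep
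$a=v_0+b$. Then $|a|\ls\gamma$ on $\mathbb R$, and
\[
v_0=A+{\cal G}f,\qquad A(t)=\int e^{-iEt}v(0,E)\,d\mu,
\]
where ${\cal G}f=i\int_{-\infty}^tg(t-s)f(s)\,ds$ is the filter with symbol $G(\omega+i0)$. Write
\[
a=a_l+a_h+a_r,\qquad a_l=P_{1/20}a,\qquad a_h=Pa,
\]
and set
\[
X=\|a_h\|_{L^2(0,t_1)},\qquad\eta(\Lambda)=\|(1-P_\Lambda)f\|_{L^2(\mathbb R)}.
\]
By (iii), $Pb$ and $(1-P_\Lambda)b$ are $O(\gamma^\infty)$ in $L^2$ and $L^\infty$, for fixed $\Lambda$. Since
$\|v(t-s)-e^{isH}v(t)\|\ls\gamma^4|s|$, we have $Pv_0=(\rho(H)v)_0+O(\gamma^4)$. Hence (\ref{gn2}) gives
\be
|a_h|+|PA|\ls\gamma^{3/2}. \label{sup}
\ee
We also have
\be
\|PA\|_{L^2(0,T_1)}\ls L^{1/2}. \label{PA}
\ee
Indeed, by (ii) and (A1), the energies with $W-E<1/T_1$ contribute $O(T_1^{-1/2})$ pointwise. The others contribute
$O(L^{1/2})$ to the norm, by Plancherel's theorem.

Fix $\Lambda\le1/20$. The symbol of $1-P_\Lambda-P$ vanishes for $|\omega|\le\Lambda$ and at $\omega=W$. Its product with $G$ is
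therefore bounded, by (A2). Applied to $A$, this filter gives a function of $L^2$ norm $\ls R(0)^{1/2}$. Thus
\be
\|(1-P_\Lambda-P)a\|_{L^2(\mathbb R)}\ls\gamma^{5/2}+\eta(\Lambda/2). \label{rest}
\ee
The function $u=\gamma|P_\Lambda a|^2P_\Lambda a$ is $O(\gamma^4)$ and satisfies $P_{8\Lambda}u=u$. So
$(1-P_{8\Lambda})(1_{[0,t_1]}u)$ is a commutator, which decays rapidly away from $0$ and $t_1$ and has $L^2$ norm $O(\gamma^4)$.
On $[0,t_1]$ we have $|f-u|\ls\gamma^3|(1-P_\Lambda)a|$. Together with (\ref{rest}) this gives
\[
\eta(8\Lambda)\ls\gamma^3X+\gamma^4+\gamma^3\eta(\Lambda/2).
\]
Iterate five times and use $\eta\ls\gamma^4T_1^{1/2}$ at the last step. For fixed $\Lambda\le1/20$ we get
\be
\eta(\Lambda)\ls\gamma^3X+\gamma^4,\qquad\|a_r\|_{L^2(\mathbb R)}\ls\gamma^{5/2}+\gamma^3X. \label{eta}
\ee

We now evaluate $J=\int\bar f\,Pv_0\,dt$ in two ways. In frequency,
\be
J=\int\bar f\,PA\,dt+\frac1{2\pi}\int\rho(\omega)\,G(\omega+i0)\,|\hat f|^2d\omega. \label{J1}
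\ee
Since $\im G=\pi m$ and $e^{iEt_1}v(t_1,E)=v(0,E)+i\hat f(E)$, this shows that
\be
{\cal N}(t_1)-{\cal N}(0)=2\im J. \label{dN}
\ee
In time, $J=\gamma\int_0^{t_1}|a|^2\bar a\,a_h\,dt+O(\gamma^\infty)$. Replacing $a$ by $a_l+a_h$ costs $O(\gamma^3X\|a_r\|)$. In the
resulting polynomial, all terms other than $(2|a_l|^2+|a_h|^2)|a_h|^2$ have frequencies $|\omega|\ge1$. By Bohr's inequality and
(\ref{sup}), they contribute $O(\gamma^{11/2})$. Therefore
\be
J=\gamma\int_0^{t_1}(2|a_l|^2+|a_h|^2)\,|a_h|^2dt+O\big(\gamma^{11/2}(1+X)+\gamma^6X^2\big). \label{J2}
\ee
The main term is real. Since $2|a_l|^2+|a_h|^2\ge\frac13|a|^2-|a_r|^2$, it is at least $\frac13\kappa^{1/2}\gamma^3X^2$, up to an error of
the same size as in (\ref{J2}).

On the other hand, (A2) shows that $\re G$ is bounded above on the support of $\rho$. This expresses that an attractive
impurity repels waves at the top of the band. In the first term of (\ref{J1}), which is an integral over $[0,t_1]$, split $f$ with
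$P_{1/20}$. The low part contributes $O(\gamma^{11/2})$ by Bohr's inequality, and the high part is bounded using (\ref{PA}). So
\[
\re J\ls\gamma^{11/2}+\eta(\tfrac1{20})\,L^{1/2}+\eta(\tfrac1{20})^2.
\]
Comparison with (\ref{eta}) and (\ref{J2}) gives
\be
X\ls L^{1/2},\qquad\eta(\tfrac1{20})\ls\gamma^3L^{1/2}. \label{X}
\ee
Now (\ref{dN}) and (\ref{J2}) prove (\ref{goal}) for $t_1\le T_1$.

\medskip
{\em Step 2: the upper edge empties.} Let $t_1>T_1$. We apply Step 1 on $[0,T_1]$, with $f$ cut off at $T_1$. Put
\[
\epsilon=\gamma^{11},\qquad\nu=\gamma^{24},\qquad I=[W-2\epsilon,W],\qquad z=\omega+i\nu.
\]
We claim that
\be
\nu\int_0^\infty e^{-2\nu t}\int_I|v(t,E)|^2\,d\mu\,dt\ls\epsilon^{1/2}L. \label{window}
\ee
The free part $e^{-iEt}v(0,E)$ contributes $O(\epsilon^{1/2})$, by (ii). The driven part has Laplace transform
$\hat f(z)/(E-z)$, so it contributes at most a constant times
\[
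\int|\hat f(z)|^2\,\Pi(\omega)\,d\omega,\qquad\Pi(\omega)=\int_I\frac{\nu\,d\mu}{|E-z|^2}.
\]
By (A2) there is a fixed $r_0\le1/4$ such that $|G(z)|^2$ is comparable to $1/|z-W|$ for $|\omega-W|\le r_0$. Outside this
range $\Pi\ls\nu\epsilon^{1/2}$, and $\int|\hat f(z)|^2d\omega\ls\gamma^8/\nu$, which suffices. Inside it we have
\[
\Pi\ls\epsilon^{1/2}|G(z)|^2.
\]
This follows from $\Pi\le|G(z)|$ if $|\omega-W|\le4\epsilon$, and from $\Pi\ls\nu\epsilon^{1/2}/|\omega-W|^2$ otherwise.

Now $G(z)\hat f(z)$ is the transform of $1_{t>0}\,e^{-\nu t}{\cal G}f$, and $|{\cal G}f|\ls\gamma$. The part $P_{1/20}{\cal G}f$ contributes
$O(\gamma)$ to this transform near $\omega=W$, by Bohr's inequality. The other part is
\[
(1-P_{1/20}-P){\cal G}f+a_h-Pb-PA.
\]
Its norm in $L^2(0,T_1)$ is $O(L^{1/2})$, by (\ref{PA}), (\ref{eta}) and (\ref{X}). Times beyond $T_1$ are negligible, since $\nu T_1=1/\gamma$.
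Hence $\int_{|\omega-W|\le r_0}|G\hat f|^2d\omega\ls L$, which proves (\ref{window}).

\medskip
{\em Step 3: all later times.} Put $\tau=\gamma^{-12}$. For $0\le t'\le1/\nu$ write
\[
v(t'+\tau)=v_{\rm out}+v_{\rm rem},\qquad
v_{\rm out}=e^{-iE\tau}\big[1-\zeta((W-E)/\epsilon)\big]\,v(t').
\]
The remainder consists of the part of $v(t')$ in $I$ and of the wave emitted during $[t',t'+\tau]$. On the support of $\rho$, the
emitted wave is
\[
O\big(\gamma^4+\tau^{1/2}\|(1-P_{1/20})f\|_{L^2(t',t'+\tau)}\big),
\]
by Bohr's inequality. Its mean square over $t'$ is $O(\gamma^8+\nu\tau^2\eta(\frac1{20})^2)=O(\gamma^6L)$. Combining this with (\ref{window}),
we can choose $t'$ so that
\[
\int\rho\,|v_{\rm rem}|^2d\mu\ls\gamma^{11/2}L.
\]

Let $t_2=t'+\tau\le T_1$, and let $A_{\rm out}(t)=\int\rho\,e^{-iE(t-t_2)}v_{\rm out}\,d\mu$. Insert the Duhamel formula for $v(t')$ and
integrate by parts in $E$, using (ii) and (A1). For $t\ge t_2$ and every large $N$,
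\[
|A_{\rm out}(t)|\ls(1+\gamma^4/\nu)\,[\epsilon(t-t')]^{-N}.
\]
Since $\epsilon\tau=1/\gamma$, we have $\int_{t_2}^\infty|A_{\rm out}|\,dt=O(\gamma^\infty)$.

Finally, restore the true $f$ on $[0,t_1]$. Then $e^{iE(t_1-t_2)}v(t_1)=v_{\rm out}+v_{\rm rem}+h$, with
$h=i\int_{t_2}^{t_1}e^{iE(s-t_2)}f\,ds$. Expanding the squares,
\begin{align*}
{\cal N}(t_1)-{\cal N}(t_2)&=\int\rho\,\big(|v_{\rm rem}+h|^2-|v_{\rm rem}|^2+2\re\bar v_{\rm out}h\big)\,d\mu\\
&\ge-\int\rho\,|v_{\rm rem}|^2d\mu-2\int_{t_2}^{t_1}|f|\,|A_{\rm out}|\,dt\ \ge\ -O(\gamma^{11/2}L).
\end{align*}
Together with Step 1 on $[0,t_2]$, this proves (\ref{goal}). $\Box$

\subsection{From the band edge to the lattice}

Fix a large $T$ from Lemma 1, with its $\Lambda$ and $t_*$. Let $a_\infty$ be the band-edge solution, and define the
rescaled lattice quantities
\[
a_\gamma(t)=\gamma^{-1}a(t/\gamma^4),\qquad g_\gamma(t)=\gamma^{-1}g(t/\gamma^4),\qquad f_\gamma=|a_\gamma|^2a_\gamma.
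\]
They satisfy $a_\gamma=g_\gamma+i\,g_\gamma*f_\gamma$. By (A3) and (A5), $t^{3/8}|g_\gamma-g_1t^{-1/4}|\to0$ uniformly on $(0,2T]$.

A contraction argument gives $|a_\gamma|\ls t^{-1/4}$ on a fixed initial interval. As long as a bound of this form holds, with a constant
that may depend on $T$, the difference $\Delta=a_\gamma-a_\infty$ obeys
\[
|\Delta(t)|\ls o(1)\,t^{-3/8}+\int_0^t(t-s)^{-1/4}s^{-1/2}|\Delta(s)|\,ds.
\]
The integral operator is a contraction in the norm $\sup t^{3/8}e^{-\ell t}|\Delta|$ for large $\ell$. By continuity, the bound persists and
$t^{3/8}\Delta\to0$ uniformly on $(0,2T]$. In particular $f_\gamma$ converges in $L^1(0,2T)$.

Apply the splitting (\ref{split}) on the lattice, with
\[
\theta=\vartheta(\gamma^4t/T),\qquad Z(E)=\zeta\big(E/(\Lambda\gamma^4)\big)+\zeta\big((W-E)/\gamma^{7/2}\big).
\]
We check the hypotheses of Lemma 2, with $t_*/\gamma^4$ as its initial time.

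{\em Hypothesis (i).} For small $\gamma$ we have $|F|\ls T$, and $|f_\gamma|\ls1$ on $[T/8,2T]$, with constants independent of $T$. By
(A3), $\|w\|^2\ls\gamma T^{7/4}$. By (A1), $\|ZF\|^2\ls\gamma T^2$. So we may take $M$ to be an absolute multiple of $T^2$.

We claim that ${\cal E}/\gamma^5$ converges to the left side of (\ref{neg}). On a bounded range $E\le\Omega\gamma^4$, the contribution to
$R/\gamma^5$ converges by (A5) and the $L^1$ convergence of $f_\gamma$. The part of $ZF$ at the upper edge contributes
$O(\gamma^{21/4})=o(\gamma^5)$ to $R$.

It remains to bound the tail of $w$. Property (A4) rescales to $|g_\gamma(t+r)-g_\gamma(t)|\ls r^{1/4}t^{-1/2}$. The integral equation then shows
that $a_\gamma$ is uniformly $\frac14$-H\"older on $[T/8,2T]$. Hence $1_{[0,t_*]}\vartheta(t/T)f_\gamma$ is bounded in the Sobolev space
$H^{1/5}(\mathbb R)$. By (A1), $p\,m\ls E^{1/4}$ for $E\ge\gamma^4$. So the part of $w$ with $E>\Omega\gamma^4$ contributes $O(\Omega^{-3/20})$ to
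$R/\gamma^5$, uniformly in $\gamma$. Letting $\Omega\to\infty$ proves the claim, and (i) holds with $\kappa=c_1/(2T)$.

{\em Hypothesis (ii).} This is read off from (\ref{split}). The function $f$ has $L^1$ norm $O(1)$ on the interval involved, whose length is
$O(\gamma^{-4})$.

{\em Hypothesis (iii).} The function $1-Z$ vanishes near both band edges, and $\sigma^2\ll\Lambda\gamma^4$. By (A1), $N\ge8j+2$ integrations by
parts give
\[
|g_Z^{(j)}(t)|\ls\gamma^{1+4j}(\Lambda\gamma^4t)^{-N},
\]
with constants independent of $\Lambda\le1$. Multiply $b$ by a smooth cutoff that rises from $0$ to $1$ as $\gamma^4t$ goes from $7T/8$ to
$T$. This does not affect (\ref{veq}) for $\gamma^4t\ge t_*$. Since $\Lambda T=T^{1/20}$, (iii) holds with $B_j\ls T^{3-N/20}$ for any large $N$.

The required bound $c_0\kappa M^{-9/4}$ is of order $T^{-11/2}$. It is met with $N=200$, provided $T$ was fixed large enough. Lemma 2
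now gives
\[
\kappa^{1/4}\gamma\le|C_0(t)|\ls M^{3/4}\gamma\qquad\mbox{for all }t\ge t_*\gamma^{-4}.
\]
The numbers $\kappa$, $M$ and $t_*$ do not depend on the sequence $(\gamma,\sigma)$. This proves part (a). $\Box$

\section{Discussion}

Second-neighbor hopping can remove the dynamical selftrapping threshold altogether. This happens at $\delta=1/4$, and on either
side the threshold opens as the square root (\ref{law}). The static threshold closes linearly, so there is a wide range
\[
2|1-4\delta|<\gamma\le c\,|1-4\delta|^{1/2}
\]
in which a bound state exists but the amplitude left by a single-site excitation decays to zero.

The theorem also moves the minimum of the threshold from $\delta\approx0.3$, where the simulations of \cite{molina} placed it, to
$\delta=1/4$. The trapped probability is of order $\gamma^2$ and is established on the time scale $\gamma^{-4}$. A run of fixed length
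cannot resolve it at small $\gamma$, which plausibly explains the difference.

We have not computed the constants $c$ and $K$, and we have not shown that $|C_0(t)|$ converges in the trapped regime. At $\delta=1/4$ the
initial energy is $(3-\gamma)/2$, so energy conservation gives trapping for $\gamma>3$. The intermediate range $c<\gamma\le3$ is not
covered here.

\section{APPENDIX: THE LATTICE GREEN FUNCTION}

Setting (\ref{disp}) equal to $z$ gives the roots
\[
y_\pm=\frac{-\sigma\pm\sqrt{\sigma^2+(1-\sigma)(z-E_0)}}{1-\sigma}.
\]
The average over $q$ of $(1-\cos q-y)^{-1}$ is $-[y(y-2)]^{-1/2}$, where the square root is cut on $[0,2]$ and behaves as $y$ at
infinity. Partial fractions then give
\be
G(z)=\frac1{(1-\sigma)(y_+-y_-)}\left[\frac1{\sqrt{y_-(y_--2)}}-\frac1{\sqrt{y_+(y_+-2)}}\right]. \label{green}
\ee
For $E_0<E<W$ the density is
\be
m(E)=\Big[\pi(1-\sigma)(y_+-y_-)\sqrt{y_+(2-y_+)}\Big]^{-1}. \label{dos}
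\ee
The following statements are uniform in small $\sigma$.

\medskip\noindent
{\bf (A1)} {\em One has $\mu([0,E])\ls E^{1/4}$. For a fixed $K_0$ and $K_0\sigma^2\le E<W$,}
\[
|m^{(j)}(E)|\ls E^{-3/4-j}+(W-E)^{-1/2-j}.
\]
By (\ref{disp}), a sublevel set of $E$ confines $y$ to an interval of length $O(E^{1/2})$. Such an interval has $q$-measure $O(E^{1/4})$. The
second bound follows by differentiating (\ref{dos}), since $y_+$ and $y_+-y_-$ are comparable to $E^{1/2}$ in this range.

\medskip\noindent
{\bf (A2)} {\em For fixed $\Lambda\gg\sigma^2$, $G$ is bounded in the closed upper half-plane outside the disks of radius $\Lambda$ about $0$ and
$W$. For $|z-W|\le1/2$,
\[
G(z)=-\alpha(z)\,(z-W)^{-1/2}+\beta(z).
\]
Here $\alpha$ and $\beta$ are bounded and analytic. On the real axis both are real, and $\alpha\gtrsim1$.}

The singularities of (\ref{green}) require $y_\pm\in\{0,2\}$ or $y_+=y_-$. This happens only at $z=W$ and at $z=O(\sigma^2)$. At $z=W$, the function
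$y_+-2$ has a simple zero with positive slope, and $y_-$ is close to $-2$.

\medskip\noindent
{\bf (A3)} $|g(t)|\ls\min(t^{-1/4},|\sigma t|^{-1/2})$ {\em for $t>0$.}

The case $t\le1$ is trivial. For $1\le t\le1/(K_0\sigma^2)$, cut off smoothly the energies within $1/t$ of either edge, and integrate the rest by parts.
By (A1), the lower and upper edges give $O(t^{-1/4})$ and $O(t^{-1/2})$.

For larger $t$, cut at $E\sim K_0\sigma^2$ instead. The higher energies give $O(t^{-1}|\sigma|^{-3/2}+t^{-1/2})$. For the lower ones put
$q=|\sigma|^{1/2}x$. Up to a constant, the phase is $t\sigma^2[\pm x^2+x^4/4+O(\sigma)]$ on a bounded interval. Its critical points are nondegenerate, so
stationary phase gives $O(|\sigma|^{1/2}(t\sigma^2)^{-1/2})$.

\medskip\noindent
{\bf (A4)} $|g(t+r)-g(t)|\ls r^{1/4}t^{-1/2}$ {\em for $0<t<t+r\le1/(K_0\sigma^2)$.}

Split $g=g_-+g_+$ with the cutoff $\zeta(E)$, so that $g_-$ contains the lower edge. The same integrations by parts give
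\[
|g_-|\ls t^{-1/4},\qquad|\dot g_-|\ls t^{-5/4},\qquad|g_+|+|\dot g_+|\ls t^{-1/2}.
\]
The increment of $g$ is thus $\ls t^{-1/4}\min(1,r/t)+t^{-1/2}\min(1,r)$.

\medskip\noindent
{\bf (A5)} {\em Let $\gamma\to0$ and $\sigma/\gamma^2\to0$. In the variable $E/\gamma^4$, the measure $\mu/\gamma$ converges weakly on bounded sets to the measure
in (\ref{edge}). Moreover, locally uniformly in $t>0$,}
\[
\gamma^{-1}g(t/\gamma^4)\to\frac1{2\pi}\int e^{-itx^4/4}dx=g_1t^{-1/4},\qquad g_1=\frac{\sqrt2\,\Gamma(5/4)}{\pi}\,e^{-i\pi/8}.
\]
With $q=\gamma x$, we have $E/\gamma^4\to x^4/4$ locally uniformly. By (A1), the energies above a smooth cutoff at $\Omega\gamma^4$ contribute
$O(\Omega^{-3/4}t^{-1}+\gamma t^{-1/2})$ to the rescaled propagator. Let $\gamma\to0$ and then $\Omega\to\infty$.

\end{document}
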